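\documentclass[11pt, twoside, leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\def\rn{{\mathbb R^n}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cl{{\mathcal L}}
\def\cp{{\mathcal P}}
\def\cs{{\mathcal S}}
\def\vz{\varphi}
\def\ez{\varepsilon}
\def\lz{\lambda}
\def\ls{\lesssim}
\def\lv{{L^{\vz}}}
\def\hv{{H^{\vz}}}
\def\lys{{\cl_{\vz,1,s}}}
\def\lcs{{L^\infty_{c,s}}}
\def\hvf{{H^{\vz,q,s}_{\mathrm{fin}}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Duality between\\
Musielak-Orlicz Hardy and Campanato Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
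Primary 42B30; Secondary 42B25, 42B35, 46E30.
\endgraf {\it Key words and phrases}. Growth function, Hardy space,
Campanato space, duality, reproducing formula, John-Nirenberg inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
Let $\vz$ be a growth function on $\rn\times[0,\infty)$. Liang and Yang
identified the dual of the Musielak-Orlicz Hardy space $\hv(\rn)$ with the
Campanato space $\lys(\rn)$. We prove their theorem directly from the
definition of $\hv(\rn)$, quoting no result on Hardy or Campanato spaces.
The main point is that Calder\'on's reproducing formula telescopes over any
family of balls which is convex with respect to inclusion. The proof needs no
Whitney or Calder\'on-Zygmund decomposition, square function, equivalence of
finite and infinite atomic norms, or John-Nirenberg inequality. The
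John-Nirenberg inequality for $\lys(\rn)$ follows as an application.}
\end{minipage}
\end{center}

\section{Introduction\label{s1}}

The space $\mathrm{BMO}(\rn)$ of John and Nirenberg \cite{jn} measures how far
a function is from its averages on balls, and it is the dual of the Hardy
space $H^1(\rn)$; see Fefferman and Stein \cite{fs72}. To describe the dual of
$H^p(\rn)$ for $p<1$, one replaces averages by polynomials. Write $\cp_s$ for
the polynomials on $\rn$ of degree at most $s$. Given a ball $B$ and
$g\in L^1(B)$, let $P_B^sg$ be the element of $\cp_s$ determined by
$$\int_B(g-P_B^sg)P\,dx=0\qquad\text{for every }P\in\cp_s.$$
The spaces of Campanato \cite{c64} are defined by bounds on $g-P_B^sg$. For
their duality with $H^p(\rn)$, see Taibleson and Weiss \cite{tw80}. Weighted
and Orlicz versions are due to Garc\'ia-Cuerva \cite{g79} and Janson
\cite{j80}.

Ky \cite{ky} unified these settings by attaching a Hardy space $\hv$ to each
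growth function $\vz(x,t)$, and found its dual when the index $m(\vz)$ is zero.
(These notions and the space $\lv$ are recalled in Section \ref{s2}.) For the
general case, Liang and Yang \cite{ly13} introduced the following spaces.

\begin{defn}\label{d-cam}
Let $r\in[1,\infty)$ and $s\in\zz_+$. For a ball $B$, put
$w_B:=\vz(\cdot,\|\chi_B\|_\lv^{-1})$. The \emph{Musielak-Orlicz Campanato
space} $\cl_{\vz,r,s}$ consists of those $b\in L^1_{\rm loc}$, taken modulo
$\cp_s$, for which
$$\|b\|_{\cl_{\vz,r,s}}:=\sup_B\frac1{\|\chi_B\|_\lv}
\left\{\int_B\left[\frac{|b-P_B^sb|}{w_B}\right]^rw_B\,dx\right\}^{1/r}<\infty.$$
In particular, $\|b\|_\lys=\sup_B\|\chi_B\|_\lv^{-1}\int_B|b-P_B^sb|\,dx$.
\end{defn}

Their main result \cite[Theorem 3.5]{ly13} is that $(\hv)^*=\lys$ for all
$s\ge m(\vz)$. Its proof rests on three substantial theorems. The first is the
atomic decomposition \cite[Theorem 3.1]{ky}, which comes from a
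Calder\'on-Zygmund decomposition of distributions. The second is the
equivalence of finite and infinite atomic norms \cite[Theorem 3.4]{ky}, which
extends \cite{msv}. It is used because a functional that is bounded on atoms
need not be continuous \cite{b05}. This equivalence concerns $q$-atoms with
$q<\infty$, and pairing these with $\lys$ calls for the third theorem, a
John-Nirenberg inequality \cite[Theorem 2.5]{ly13}. The later extensions known
to us, such as those to ball quasi-Banach function spaces \cite{yyy,zhyy} and
to matrix weights \cite{cyyz}, also start from an atomic characterization.

We replace all three theorems by one elementary statement, which we prove in
full. The plan is the following.

In Section \ref{s2}, we restrict the reproducing formula for $f\in\hv$ to the
scales between $\ez$ and $1/\ez$ and cut it into bounded pieces with vanishing
moments. The supporting balls and the bounds do not depend on $\ez$; see
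Theorem \ref{dec}. Cutting a reproducing formula along tents is an idea of
Calder\'on \cite{c77}, and the closest version that we know is due to Dekel,
Kerkyacharian, Kyriazis and Petrushev \cite{dkkp}. Our simplification is to
notice that a piece is bounded as soon as its region is convex for the
inclusion of balls (Lemma \ref{convex}). The relative position of the
supporting balls then plays no role; see Remark \ref{r-dec}.

In Section \ref{s3}, we deduce the duality theorem, Theorem \ref{dual}. For
fixed $\ez$ and compactly supported $f$, the decomposition can be integrated
term by term against any locally integrable function. This is why neither
finite atomic norms nor higher integrability of Campanato functions is needed.

Section \ref{s4} is not part of that proof. It shows that the John-Nirenberg
inequality of \cite{ly13} is a quick consequence of the duality.

We end with notation. All function spaces are over $\rn$,
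$\nn:=\{1,2,\dots\}$ and $\zz_+:=\nn\cup\{0\}$. Balls are open, and $RB$ is
the concentric dilate of $B$ by the factor $R$. We write
$\langle g\rangle_B:=|B|^{-1}\int_B|g|\,dx$,
$\eta_t:=t^{-n}\eta(\cdot/t)$ and $1/q+1/q'=1$. The uncentered
Hardy-Littlewood maximal operator is $M$. Constants $C$, and those implicit in
$\ls$ and $\sim$, depend only on $n$, $s$ and $\vz$; any further dependence is
shown by a subscript.

\section{Convex Families of Balls and a Truncated Decomposition\label{s2}}

In this section, we recall the definitions, record two routine estimates and
then construct the decomposition.

\begin{defn}[\cite{ky}]\label{d-vz}
A \emph{growth function} is a function
$\vz:\rn\times[0,\infty)\to[0,\infty)$, measurable in $x$, with the following
properties.
\begin{enumerate}
\item[(i)] Each $\vz(x,\cdot)$ is nondecreasing, vanishes exactly at $0$ and
tends to infinity.
\item[(ii)] It has \emph{upper type} $1$ and \emph{lower type} $p$ for some
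$p\in(0,1]$. That is, uniformly in $x$ and $t$,
$\vz(x,\theta t)\le C\theta\vz(x,t)$ for $\theta\ge1$, and
$\vz(x,\theta t)\le C_p\theta^p\vz(x,t)$ for $\theta\le1$.
\item[(iii)] For some $q\in[1,\infty)$, the functions $\vz(\cdot,t)$, $t>0$,
are Muckenhoupt $A_q$ weights with uniformly bounded constants. We then write
$\vz\in\mathbb A_q$.
\end{enumerate}
Let $i(\vz)$ be the supremum of the lower types, $q(\vz)$ the infimum of the
exponents in (iii), and $m(\vz):=\lfloor n[q(\vz)/i(\vz)-1]\rfloor$.
\end{defn}

We use the following classical facts on a weight $w\in A_q$; see
\cite[Chapter V]{s93}. It belongs to $A_r$ for $r>q$, $w(\rn)=\infty$, and
$w(RB)$ is at most a constant times $R^{nq}w(B)$ for $R\ge1$. The operator $M$
is bounded on $L^q(w)$ if $q>1$, and is of weak type $(1,1)$ with respect to
$w$ if $q=1$. All the bounds depend only on $n$, the exponents and the $A_q$
constant of $w$.

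Put $\vz(E,t):=\int_E\vz(x,t)\,dx$ and
$\varrho(g):=\int_\rn\vz(x,|g(x)|)\,dx$. The space $\lv$ consists of the
functions with $\varrho(g)<\infty$, and
$\|g\|_\lv:=\inf\{\lz>0:\ \varrho(g/\lz)\le1\}$.

\begin{defn}[\cite{ky}]\label{d-hd}
With $m:=m(\vz)$, let $\cs_m$ be the set of Schwartz functions $\eta$ such
that $|\partial^\beta\eta(x)|\le(1+|x|)^{-(m+2)(n+1)}$ for all $x$ and all
$|\beta|\le m+1$. For $f\in\cs'$, put
$$f^*(x):=\sup_{\eta\in\cs_m}\ \sup_{t>0,\ |y-x|<t}|f*\eta_t(y)|.$$
The \emph{Musielak-Orlicz Hardy space} is $\hv:=\{f\in\cs':\ f^*\in\lv\}$,
with $\|f\|_\hv:=\|f^*\|_\lv$.
\end{defn}

We may assume that \emph{$\vz(x,\cdot)$ is concave and continuous}. Indeed, by
(i) and (ii), the function
$\inf_{\tau\in\mathbb Q,\,\tau>0}(1+t/\tau)\vz(x,\tau)$ has these properties
and is comparable to $\vz(x,t)$. Passing to it preserves the indices, and
changes the quasi-norms and the weights $w_B$ only by bounded factors. We then
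have $w_B(B)=1$, $\varrho(\theta g)\le\theta\varrho(g)$ for $\theta\ge1$, and
\begin{equation}\label{sub}
\varrho\Big(\sum_j|g_j|\Big)\le\sum_j\varrho(g_j),\qquad
\vz(x,t)\le\Big(1+\frac t\lz\Big)\vz(x,\lz)\quad(\lz>0).
\end{equation}

Until the end of Section \ref{s3}, we fix an integer $s\ge m$. A function has
\emph{vanishing moments} if it annihilates $\cp_s$, and $\lcs$ denotes the
bounded, compactly supported functions with vanishing moments. We put
$$N:=n+m+1,\qquad h_B(x):=(1+|x-c|/r)^{-N}\quad\text{for }B=B(c,r).$$

\begin{lem}\label{growth}
{\rm(i)} If $\varrho(g)\le A$, then $\|g\|_\lv\le C_A\,\varrho(g)$.

{\rm(ii)} For every ball $B$ and $\lz>0$, $\varrho(\lz h_B)\ls\vz(B,\lz)$.

{\rm(iii)} For every ball $B$, $R^{-N}\|\chi_{RB}\|_\lv\to0$ as $R\to\infty$.
\end{lem}

\begin{proof}
Let $\theta:=\varrho(g)$. If $0<\theta\le1$, then $\varrho(g/\theta)\le1$, so
$\|g\|_\lv\le\theta$. If $1<\theta\le A$, the lower type gives
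$\|g\|_\lv\le C_A$. This proves (i).

Since $N>nq(\vz)/i(\vz)$, we can fix a lower type $p$ and an exponent $q_0$
with $\vz\in\mathbb A_{q_0}$ and $\delta:=Np-nq_0>0$. Then
$$\varrho(\lz R^{-N}\chi_{RB})\ls R^{-Np}\vz(RB,\lz)\ls R^{-\delta}\vz(B,\lz)
\qquad(R\ge1).$$
Now (ii) follows from \eqref{sub} and
$h_B\ls\sum_{j\ge0}2^{-jN}\chi_{2^jB}$, and (iii) follows from (i).
\end{proof}

\begin{lem}\label{size}
Let $a\in L^1$ be zero outside $B=B(c,r)$ and have vanishing moments. Then
\begin{equation}\label{taylor}
|a*\eta_t(y)|\ls\langle a\rangle_B\left[\frac r{t+\dist(y,B)}\right]^N
\qquad(\eta\in\cs_m,\ y\in\rn,\ t>0),
\end{equation}
and $a^*\ls\chi_{2B}Ma+\langle a\rangle_Bh_B$. In particular,
$a^*\ls\|a\|_\infty h_B$, and so $\lcs\subset\hv$.
\end{lem}

\begin{proof}
On $B$, the function $\eta_t(y-\cdot)$ differs from its Taylor polynomial of
degree $m$ at $c$ by at most $Cr^{m+1}[t+\dist(y,B)]^{-N}$. This gives
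\eqref{taylor}. If $x\notin2B$ and $|y-x|<t$, then
$t+\dist(y,B)\ge|x-c|/2$, so $a^*(x)\ls\langle a\rangle_Bh_B(x)$. On $2B$ we
use $a^*\ls Ma$, which holds because $|\eta(x)|\le(1+|x|)^{-n-1}$. The last
inclusion follows from Lemma \ref{growth}(ii).
\end{proof}

Next we set up the reproducing formula. Choose
$\phi\in C_c^\infty(B(0,1/2))$ with $\int\phi P\,dx=P(0)$ for all $P\in\cp_s$.
For example, take a nonzero bump function $\zeta\ge0$ and let
$\phi:=P_0\zeta$, where $P_0$ represents evaluation at $0$ on
$\cp_s\subset L^2(\zeta\,dx)$. Define $\Phi:=\phi*\phi$ and
$\psi\in C_c^\infty(B(0,1/2))$ by $\psi_t=-2t\partial_t\phi_t$. Since
$\int\phi_tP\,dx=P(0)$ for all $t$, the function $\psi$ has vanishing moments.
Moreover, $-t\partial_t\Phi_t=\psi_t*\phi_t$. Hence, for $f\in\cs'$,
$u(y,t):=f*\phi_t(y)$ and $0<\alpha\le\beta<\infty$,
\begin{equation}\label{rep}
\int_\alpha^\beta\!\!\int_\rn\psi_t(x-y)u(y,t)\,\frac{dy\,dt}t
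=f*\Phi_\alpha(x)-f*\Phi_\beta(x).
\end{equation}

\begin{defn}\label{d-convex}
Identify $(y,t)\in\rn\times(0,\infty)$ with the ball $B(y,t)$. A set $E$ of
balls is \emph{convex} if $B_1\subset B\subset B_2$ and $B_1,B_2\in E$ imply
$B\in E$.
\end{defn}

The \emph{tent} $\widehat O:=\{(y,t):\ B(y,t)\subset O\}$ over an open set
$O$ is convex, and so is its complement. The strips
$S_\ez:=\{(y,t):\ \ez<t<1/\ez\}$, $0<\ez<1$, are convex. Any intersection of
convex sets is convex.

\begin{lem}\label{convex}
Let $E\subset S_\ez$ be a convex Borel set on which $|u|\le\lz$. Then
$$f_E(x):=\iint_E\psi_t(x-y)u(y,t)\,\frac{dy\,dt}t$$
satisfies $\|f_E\|_\infty\ls\lz$, uniformly in $E$ and $\ez$.
\end{lem}

\begin{proof}
Fix $x$. Only the cone $\Gamma:=\{(y,t):\ |y-x|<t/2\}$ contributes, and we may
assume that it meets $E$. For $(y,t)\in\Gamma$ we have
$B(x,t/2)\subset B(y,t)\subset B(x,3t/2)$. Thus two balls of $\Gamma$ are
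nested whenever their radii differ by a factor of at least $3$.

Let $\alpha$ and $\beta$ be the infimum and the supremum of the radii in
$E\cap\Gamma$. By convexity, $E$ contains every ball of $\Gamma$ with radius
in $I:=[4\alpha,\beta/4]$. If $I$ is not empty, then by \eqref{rep} these
radii contribute $f*\Phi_{4\alpha}(x)-f*\Phi_{\beta/4}(x)$ to $f_E(x)$, and
$$|f*\Phi_t(x)|=\left|\int_\rn\phi_t(x-y)u(y,t)\,dy\right|\le\|\phi\|_1\lz
\qquad(t\in I).$$
The other radii lie in $[\alpha,4\alpha]\cup[\beta/4,\beta]$ and contribute at
most $2(\log4)\|\psi\|_1\lz$.
\end{proof}

\begin{thm}\label{dec}
For $f\in\hv$ and $0<\ez<1$, put $f^\ez:=f*\Phi_\ez-f*\Phi_{1/\ez}$. There are
balls $B_j$ and numbers $\lz_j\ge0$, $j\in\nn$, independent of $\ez$, and
functions $a_j^\ez\in\lcs$, such that
\begin{equation}\label{dec1}
|a_j^\ez|\le\lz_j\chi_{B_j},\qquad\sum_j\vz(B_j,\lz_j)\ls\varrho(f^*),
\end{equation}
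and, whenever $g\in L^1_{\rm loc}$ and either $f$ or $g$ has compact support,
\begin{equation}\label{dec2}
\int_\rn f^\ez g\,dx=\sum_j\int_\rn a_j^\ez g\,dx.
\end{equation}
\end{thm}

\begin{proof}
The sets $\Omega_k:=\{f^*>2^k\}$, $k\in\zz$, are open. By the lower type,
\begin{equation}\label{level}
\sum_k\vz(\Omega_k,2^k)=\int_\rn\sum_{k:\,2^k<f^*(x)}\vz(x,2^k)\,dx
\ls\varrho(f^*)<\infty.
\end{equation}
A fixed multiple of $\phi$ lies in $\cs_m$, so $|u(y,t)|\ls\inf_{B(y,t)}f^*$.
This infimum is finite because $f^*\in\lv$. Hence the disjoint sets
$\widehat\Omega_k\setminus\widehat\Omega_{k+1}$ cover $\{u\ne0\}$, and
$|u|\ls2^k$ on the $k$th of them.

For a dyadic cube $Q$, let $B_Q$ be the concentric ball of radius $3\diam Q$.
By doubling, $\vz(B_Q,2^k)\ls\vz(Q,2^k)$. Every dyadic cube in $\Omega_k$ lies
in a maximal one. Otherwise all its ancestors $Q$ would lie in $\Omega_k$, and
the balls $B_Q$ would exhaust $\rn$ with $\vz(B_Q,2^k)$ bounded, contrary to
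$\vz(\rn,2^k)=\infty$. List the maximal cubes, in any order, as
$Q_{k,1},Q_{k,2},\dots$, and put $B_{k,i}:=B_{Q_{k,i}}$. These cubes are
disjoint, so
\begin{equation}\label{pack}
\sum_i\vz(B_{k,i},2^k)\ls\vz(\Omega_k,2^k).
\end{equation}

If $B(y,t)\subset\Omega_k$, then the dyadic cube $Q\ni y$ with
$t/2\le\diam Q<t$ lies in some $Q_{k,i}$, and hence $B(y,t)\subset B_{k,i}$.
Therefore the sets
$$E_{k,i}:=\big(\widehat\Omega_k\setminus\widehat\Omega_{k+1}\big)\cap
\Big(\widehat B_{k,i}\setminus\bigcup_{l<i}\widehat B_{k,l}\Big)$$
partition $\widehat\Omega_k\setminus\widehat\Omega_{k+1}$. They are convex,
being intersections of tents and complements of tents. Put
$a^\ez_{k,i}:=f_{E_{k,i}\cap S_\ez}$. This function is zero outside $B_{k,i}$,
has vanishing moments by Fubini's theorem, and is bounded by
$\lz_{k,i}:=C2^k$ by Lemma \ref{convex}. After relabeling, \eqref{dec1}
follows from \eqref{level} and \eqref{pack}.

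Finally, $f^\ez=\sum_ja_j^\ez$ pointwise by \eqref{rep}, and
$$\sum_j|a_j^\ez(x)|\le\iint_{S_\ez}|\psi_t(x-y)u(y,t)|\,\frac{dy\,dt}t.$$
The right side is locally bounded, since $u$ is continuous, and it has compact
support if $f$ does. Dominated convergence gives \eqref{dec2}.
\end{proof}

\begin{rem}\label{r-dec}
(i) Theorem \ref{dec} is a truncated atomic decomposition of Calder\'on's type
\cite{c77}; see also Wilson \cite{w85} and, for tents, Coifman, Meyer and
Stein \cite{cms}. For $H^p$, the kernel $\phi*\phi$, discrete versions of the
layers $\widehat\Omega_k\setminus\widehat\Omega_{k+1}$, and the telescoping
all occur in \cite{dkkp}. There each layer is first bounded by a case
analysis. It is then localized by a second case analysis, using a Whitney
cover in which each ball has boundedly many neighbors, all of comparable size.
Lemma \ref{convex} replaces both stages, and the truncation removes the need
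for convergence estimates on the individual pieces.

(ii) The word ``convex'' is borrowed from time-frequency analysis, where sums
over convex trees of dyadic tiles telescope in a similar way; see, for
example, \cite{ahmtt}.
\end{rem}

\section{The Dual Space of $\hv$\label{s3}}

In this section, we prove the theorem of Liang and Yang. To state it in its
original form, we recall the atoms of \cite{ky}. For $q\in(q(\vz),\infty]$, a
\emph{$(\vz,q,s)$-atom} is a function $a$ with vanishing moments, supported in
a ball $B$, such that
$$\sup_{t>0}\left[\frac1{\vz(B,t)}\int_B|a(x)|^q\vz(x,t)\,dx\right]^{1/q}
\le\|\chi_B\|_\lv^{-1}.$$
The left side is read as $\|a\|_\infty$ if $q=\infty$. The linear span of
these atoms is $\hvf$. We need only two obvious facts:
$\lcs=H^{\vz,\infty,s}_{\rm fin}\subset\hvf$, and every such atom belongs to
$L^q(B,w_B)$.

For $g\in L^1(B)$, write $\Pi_Bg:=(g-P_B^sg)\chi_B$. Expanding $P_B^s$ in a
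real orthonormal basis of $\cp_s\subset L^2(B)$, obtained from one on the unit
ball by translation and dilation, we see that
\begin{equation}\label{proj}
\sup_B|P_B^sg|\ls\langle g\rangle_B,\qquad
\int_B(\Pi_Bg)\,v\,dx=\int_Bg\,\Pi_Bv\,dx\quad(v\in L^\infty(B)).
\end{equation}

\begin{thm}\label{dual}
Let $\vz$ be a growth function and $s\ge m(\vz)$ an integer. Then $\lcs$ is
dense in $\hv$, and $(\hv)^*=\lys$ in the following sense.

{\rm(i)} For each $b\in\lys$, there is a unique $L_b\in(\hv)^*$ such that
$L_b(f)=\int_\rn fb\,dx$ for all $q\in(q(\vz),\infty]$ and $f\in\hvf$. The
integral converges absolutely.

{\rm(ii)} Each $L\in(\hv)^*$ equals $L_b$ for exactly one $b\in\lys$.

Furthermore, $\|L_b\|\sim\|b\|_\lys$.
\end{thm}

\begin{proof}
\emph{Step 1: density.} Let $f\in\hv$. Since $\vz(\rn,t)=\infty$ for all
$t>0$, we have $\inf f^*=0$. As $|f*\Phi_R|\ls f^*(z)$ on $B(z,R)$ for every
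$z$, it follows that $f*\Phi_R\to0$ locally uniformly as $R\to\infty$. Since
$\int\Phi\,dx=1$, we conclude that $f^\ez\to f$ in $\mathcal D'$ as $\ez\to0$.

Apply Theorem \ref{dec} and fix $J\in\nn$. The functions
$\sum_{j\le J}a_j^\ez$ are uniformly bounded and supported in a fixed ball.
Along some sequence $\ez\to0$, they therefore converge weak-$*$ in $L^\infty$
to a function $g_J\in\lcs$. For $\eta\in\cs_m\cap C_c^\infty$ and $|y-x|<t$,
\eqref{dec2} and Lemma \ref{size} give, along this sequence,
$$|(f-g_J)*\eta_t(y)|=\lim\Big|\sum_{j>J}a_j^\ez*\eta_t(y)\Big|
\ls\sum_{j>J}\lz_jh_{B_j}(x).$$
Such $\eta$ are dense in $\cs_m$ in the Schwartz topology, so $(f-g_J)^*(x)$
obeys the same bound. By \eqref{sub} and Lemma \ref{growth}(ii),
$$\varrho\big((f-g_J)^*\big)\ls\sum_{j>J}\vz(B_j,\lz_j)\to0\qquad(J\to\infty).$$
Thus $g_J\to f$ in $\hv$, by Lemma \ref{growth}(i).

\smallskip
\emph{Step 2: the pairing.} We show that
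\begin{equation}\label{pair}
\left|\int_\rn fb\,dx\right|\ls\|f\|_\hv\|b\|_\lys\qquad(f\in\lcs,\ b\in\lys).
\end{equation}
Assume that $\|f\|_\hv=\|b\|_\lys=1$, so that $\varrho(f^*)\le1$. If
$a\in\lcs$ is zero outside a ball $B$, then subtracting $P_B^sb$ from $b$
gives
\begin{equation}\label{one}
\left|\int_\rn ab\,dx\right|\le\|a\|_\infty\|\chi_B\|_\lv.
\end{equation}
By this, Theorem \ref{dec} and Lemma \ref{growth}(i), uniformly in $\ez$,
$$\left|\int_\rn f^\ez b\,dx\right|\le\sum_j\|\lz_j\chi_{B_j}\|_\lv
\ls\sum_j\vz(B_j,\lz_j)\ls1.$$

Now let $\ez\to0$. The functions $f*\Phi_\ez$ are uniformly bounded, are
supported in a fixed ball, and tend to $f$ almost everywhere. Hence
$\int(f*\Phi_\ez)b\,dx\to\int fb\,dx$. Next, let $B$ be a ball of radius at
least $2$ containing the support of $f$. For $R:=1/\ez\ge2$, the function
$f*\Phi_R\in\lcs$ is zero outside $RB$, and it is bounded by $C_fR^{-N}$ by
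\eqref{taylor}. So $\int(f*\Phi_R)b\,dx\to0$ by \eqref{one} and Lemma
\ref{growth}(iii). This proves \eqref{pair}.

\smallskip
\emph{Step 3: representation.} Let $L\in(\hv)^*$. Take any $q\in(1,\infty)$
with $\vz\in\mathbb A_q$, and put
$$K_q:=\sup_{t>0}\|M\|_{L^q(\vz(\cdot,t))\to L^q(\vz(\cdot,t))}<\infty.$$
Let $B$ be a ball and let $g\in L^q(B,w_B)$ be extended by zero. Since
$\langle g\rangle_B\le Mg$ on $B$ and $w_B(B)=1$,
\begin{equation}\label{avg}
\langle g\rangle_B\le K_q\|g\|_{L^q(B,w_B)}.
\end{equation}
Normalize $g$ so that the right side equals $\lz:=\|\chi_B\|_\lv^{-1}$. By
\eqref{proj} and Lemma \ref{size}, $(\Pi_Bg)^*\ls\chi_{2B}Mg+\lz h_B$. We also
have $\|Mg\|_{L^q(w_B)}\le\lz$ and $w_B(2B)\ls1$. Thus \eqref{sub}, Lemma
\ref{growth}(ii) and H\"older's inequality give
$$\varrho\big((\Pi_Bg)^*\big)
\ls\int_{2B}\Big(1+\frac{Mg}\lz\Big)w_B\,dx+\vz(B,\lz)\ls1.$$
By Lemma \ref{growth}(i) and homogeneity,
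$\|\Pi_Bg\|_\hv\ls K_q\|\chi_B\|_\lv\|g\|_{L^q(B,w_B)}$ for all $g$. The Riesz
representation theorem now gives a function $b_B$ on $B$ with
$$L(\Pi_Bg)=\int_Bg\,b_B\,dx,\qquad
\|b_B\|_{L^1(B)}\le\Big\|\frac{b_B}{w_B}\Big\|_{L^{q'}(B,w_B)}
\ls K_q\|L\|\,\|\chi_B\|_\lv.$$

If $B\subset B'$ and $g\in L^\infty(B)$, then $\Pi_{B'}\Pi_Bg=\Pi_Bg$.
Applying $L$ and using \eqref{proj}, we find that $b_B=\Pi_Bb_{B'}$.
Consequently, with $U_j:=B(0,j)$, the functions $b_{U_j}-P^s_{U_1}b_{U_j}$,
$j\in\nn$, are the restrictions of a single $b\in L^1_{\rm loc}$, and
$\Pi_Bb=b_B$ for every ball $B$. Therefore
\begin{equation}\label{upper}
\|b\|_\lys\le\|b\|_{\cl_{\vz,q',s}}\ls K_q\|L\|.
\end{equation}
If $a\in L^q(B,w_B)$ has vanishing moments, then $a=\Pi_Ba\in\hv$ and
$L(a)=\int a\,\Pi_Bb\,dx=\int ab\,dx$, with absolute convergence. In
particular, $b$ represents $L$ on $\lcs$, and on $\hvf$ if $q>q(\vz)$.

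\smallskip
\emph{Step 4: conclusion.} If $v\in L^1_{\rm loc}$ annihilates $\lcs$, then
$\Pi_Bv=0$ for all $B$ by \eqref{proj}, and so $v\in\cp_s$. Thus a functional
on $\lcs$ has at most one representing function modulo $\cp_s$.

Given $b\in\lys$, Steps 1 and 2 yield a unique $L_b\in(\hv)^*$ that is
represented by $b$ on $\lcs$, and $\|L_b\|\ls\|b\|_\lys$. Step 3, applied to
$L_b$ with any $q\in(q(\vz),\infty)$, must return $b$ modulo $\cp_s$. This
proves (i) and, on fixing $q$ in \eqref{upper}, the norm equivalence. Given
$L\in(\hv)^*$, Step 3 yields $b\in\lys$ with $L=L_b$ on $\lcs$, and hence on
$\hv$ by Step 1. This proves (ii).
\end{proof}

\begin{rem}\label{r-dual}
(i) Theorem \ref{dual} contains \cite[Theorem 3.5]{ly13} and, for $s=0$,
\cite[Theorem 3.2]{ky}. In \cite{ly13}, $\vz$ is also assumed to be uniformly
locally integrable and to satisfy the uniformly locally dominated convergence
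condition. Neither assumption is used above. Such side conditions have since
been re-examined (see \cite{bkly}), and we claim no priority for dropping
them.

(ii) Step 3 follows the classical scheme of representing a functional on each
ball and gluing; see \cite[Chapter IV, \S1]{s93}. The Riesz theorem applies
directly because we use the single weight $w_B$, rather than the supremum over
$t$ in the definition of atoms.
\end{rem}

We also recover \cite[Corollary 3.7]{ly13}.

\begin{cor}\label{cor}
Let $r\in[1,q(\vz)')$ and $s\ge m(\vz)$. Then $(\hv)^*=\cl_{\vz,r,s}$ with
equivalent norms, and $b+\cp_{m(\vz)}\mapsto b+\cp_s$ is an isomorphism of
$\cl_{\vz,1,m(\vz)}$ onto $\cl_{\vz,r,s}$.
\end{cor}

\begin{proof}
For $r>1$, \eqref{upper} with $q=r'$ and $L=L_b$ shows that
$\cl_{\vz,r,s}=\lys$. By the uniqueness in Step 4, the stated map is the
composition of the isomorphisms $\cl_{\vz,1,m(\vz)}\to(\hv)^*\to\lys$.
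\end{proof}

\section{The John-Nirenberg Inequality as an Application\label{s4}}

In this section, we derive \cite[Theorem 2.5]{ly13} from Theorem \ref{dual},
for every $s\in\zz_+$. For $\mathrm{BMO}$, this way of obtaining the
John-Nirenberg inequality is well known; see \cite[Chapter IV, \S1.3]{s93}.

\begin{thm}\label{JN}
Let $\vz$ be a growth function, $s\in\zz_+$ and $\|b\|_\lys=1$. For a ball $B$
and $\alpha>0$, put
$$\mu_B(\alpha):=w_B\left(\left\{x\in B:\
\frac{|b(x)-P_B^sb(x)|}{w_B(x)}>\alpha\|\chi_B\|_\lv\right\}\right).$$
If $\vz\in\mathbb A_q$ with $q\in(1,\infty)$, then
$\mu_B(\alpha)\le C_q(1+\alpha)^{-q'}$. If $\vz\in\mathbb A_1$, then
$\mu_B(\alpha)\le Ce^{-\alpha/C}$.
\end{thm}

\begin{proof}
Let $\sigma:=\max\{s,m(\vz)\}$, and let $\vz\in\mathbb A_q$ with $q>1$. By
\eqref{proj} in degree $\sigma$, on $B$ we have
\begin{equation}\label{deg}
|P_B^\sigma b-P_B^sb|=|P_B^\sigma(b-P_B^sb)|\ls\|\chi_B\|_\lv/|B|.
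\end{equation}
So $\|b\|_{\cl_{\vz,1,\sigma}}\ls1$, and \eqref{upper}, applied to $L_b$,
gives $\|b\|_{\cl_{\vz,q',\sigma}}\ls K_q$. By duality, \eqref{avg} says that
$\|(|B|w_B)^{-1}\|_{L^{q'}(B,w_B)}\le K_q$. Together with \eqref{deg}, these
bounds give $\|b\|_{\cl_{\vz,q',s}}\ls K_q$. Chebyshev's inequality then
yields
$$\mu_B(\alpha)\le\min\big\{1,(CK_q/\alpha)^{q'}\big\},$$
with $C$ independent of $q$. This proves the first assertion.

If $\vz\in\mathbb A_1$, Marcinkiewicz interpolation between the weak $(1,1)$
and the $L^\infty$ bounds for $M$ gives $K_q\ls q'$ for all $q>1$. Hence
$\mu_B(\alpha)\le(C_0r/\alpha)^r$ for some $C_0$ and all $r>1$. For
$\alpha>eC_0$, the choice $r:=\alpha/(eC_0)$ gives
$\mu_B(\alpha)\le e^{-\alpha/(eC_0)}$. For smaller $\alpha$, the bound
$\mu_B(\alpha)\le1$ suffices.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{ahmtt} P. Auscher, S. Hofmann, C. Muscalu, T. Tao and C. Thiele,
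Carleson measures, trees, extrapolation, and $T(b)$ theorems,
Publ. Mat. 46 (2002), 257-325.

\bibitem{bkly} A. Bonami, L. D. Ky, Y. Liang and D. Yang,
Several remarks on Musielak-Orlicz Hardy spaces,
Bull. Sci. Math. 181 (2022), Paper No. 103206.

\bibitem{b05} M. Bownik,
Boundedness of operators on Hardy spaces via atomic decompositions,
Proc. Amer. Math. Soc. 133 (2005), 3535-3542.

\bibitem{c77} A. P. Calder\'on,
An atomic decomposition of distributions in parabolic $H^p$ spaces,
Adv. Math. 25 (1977), 216-225.

\bibitem{c64} S. Campanato,
Propriet\`a di una famiglia di spazi funzionali,
Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 137-160.

\bibitem{cyyz} Y. Chen, D. Yang, W. Yuan and Z. Zeng,
Atomic characterization and its applications of matrix-weighted variable
Hardy spaces, arXiv: 2605.20597.

\bibitem{cms} R. R. Coifman, Y. Meyer and E. M. Stein,
Some new function spaces and their applications to harmonic analysis,
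J. Funct. Anal. 62 (1985), 304-335.

\bibitem{dkkp} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev,
A new proof of the atomic decomposition of Hardy spaces, arXiv: 1409.0419.

\bibitem{fs72} C. Fefferman and E. M. Stein,
$H^p$ spaces of several variables, Acta Math. 129 (1972), 137-193.

\bibitem{g79} J. Garc\'ia-Cuerva, Weighted $H^p$ spaces,
Dissertationes Math. 162 (1979), 1-63.

\bibitem{j80} S. Janson,
Generalizations of Lipschitz spaces and an application to Hardy spaces and
bounded mean oscillation, Duke Math. J. 47 (1980), 959-982.

\bibitem{jn} F. John and L. Nirenberg,
On functions of bounded mean oscillation,
Comm. Pure Appl. Math. 14 (1961), 415-426.

\bibitem{ky} L. D. Ky,
New Hardy spaces of Musielak-Orlicz type and boundedness of sublinear
operators, Integral Equations Operator Theory 78 (2014), 115-150;
arXiv: 1103.3757.

\bibitem{ly13} Y. Liang and D. Yang,
Musielak-Orlicz Campanato spaces and applications,
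J. Math. Anal. Appl. 406 (2013), 307-322; arXiv: 1301.6825.

\bibitem{msv} S. Meda, P. Sj\"ogren and M. Vallarino,
On the $H^1$-$L^1$ boundedness of operators,
Proc. Amer. Math. Soc. 136 (2008), 2921-2931.

\bibitem{s93} E. M. Stein,
Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory
Integrals, Princeton Univ. Press, Princeton, 1993.

\bibitem{tw80} M. H. Taibleson and G. Weiss,
The molecular characterization of certain Hardy spaces,
Ast\'erisque 77 (1980), 67-149.

\bibitem{w85} J. M. Wilson,
On the atomic decomposition for Hardy spaces,
Pacific J. Math. 116 (1985), 201-207.

\bibitem{yyy} X. Yan, D. Yang and W. Yuan,
Intrinsic square function characterizations of Hardy spaces associated with
ball quasi-Banach function spaces, Front. Math. China 15 (2020), 769-806.

\bibitem{zhyy} Y. Zhang, L. Huang, D. Yang and W. Yuan,
New ball Campanato-type function spaces and their applications,
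J. Geom. Anal. 32 (2022), Paper No. 99.

\end{thebibliography}
\end{document}
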